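\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\ri}{{\rm i}}
\newcommand{\eps}{\varepsilon}

\title{Algebraic spectra for deformed, variable-mass and curved-space Schr\"odinger equations: All exactly solvable central Coulomb problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quesne and Tkachuk related three unconventional Schr\"odinger equations through one deforming function $f$ and solved the Coulomb problem for $f=1+\alpha r$. We characterize all the central problems of this kind whose energy levels depend algebraically on the quantum numbers and on the coupling constant. No assumption is made on the wave functions. For any analytic $f$, any analytic monotonic binding potential, any dimension $d\ge2$ and any ordering, the spectrum is algebraic if and only if a parameter-independent change of variable makes the radial equation hypergeometric or confluent hypergeometric. In the Coulomb case, the mass must be $(\beta_0+\beta_1r)/[r(\alpha_0+\alpha_1r)^2]$, and we find the admissible orderings. The only solvable deformation with $f(0)=1$ is $1+\alpha r$. Some of the other solutions have infinitely many bound states.
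\end{abstract}

\section{Introduction}

Effective masses that vary in space are a common tool in semiconductor and many-body physics. Mass and momentum then fail to commute, and the kinetic energy is usually taken from the two-parameter family of von Roos~\cite{vonroos}.

Quesne and Tkachuk~\cite{qt} showed that, up to an effective potential, a mass $M=f^{-2}$ leads to the same Schr\"odinger equation as the deformed momentum $\sqrt f\,{\bf p}\sqrt f$ or the metric $f^{-2}d{\bf x}^2$. They solved the three-dimensional Coulomb problem for $f=1+\alpha r$ and found finitely many bound states. Their method was later extended to other shape-invariant potentials~\cite{bagchi}, and the same mass was recovered in higher dimensions by duality~\cite{quesne}. Another solvable deformation of the Coulomb problem is attached to the Taub--NUT metric~\cite{ballesteros}. These works construct examples, and leave open which other ones exist.

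The available classifications start from a hypothesis on the wave functions or on the symmetries. Natanzon and Milson~\cite{natanzon} assume a reduction to an equation of hypergeometric type (see also~\cite{derezinski}). Combot~\cite{combot} classifies the rational one-dimensional potentials whose eigenfunctions belong to a class of rigid functions. Nikitin~\cite{nikitin} lists the rotationally invariant variable-mass systems with additional second-order integrals of motion. For a constant mass, Gurappa {\sl et al}~\cite{gurappa} single out the Coulomb and oscillator potentials within a particular method of solution.

Our first aim is a classification that starts from the spectrum alone. We ask only that the levels satisfy some polynomial equation in the quantum numbers and the coupling constant, and we prove that this forces the hypergeometric form (theorem~1). To our knowledge, this converse of Natanzon's construction is new even for a constant mass. Our second aim is to deduce the complete list of solvable Coulomb problems, which contains that of~\cite{qt} as its only member regular at the origin (theorem~2 and corollary~1).

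Several ideas are borrowed. The description of an orbit by a line cutting a plane curve comes from H\'enon's work on isochrones~\cite{henon}. The use of monodromy to rule out algebraic integrals goes back to Newton's lemma on ovals, in the modern form given in~\cite{vassiliev}. The quantization condition is Dunham's~\cite{dunham}, and the expression of a WKB period through Wronskians belongs to the exact WKB method~\cite{voros}.

Section~2 contains the general classification and section~3 its application to the Coulomb problem. We conclude in section~4. A result on the divergence of WKB series is proved in the appendix.

\section{Central problems with an algebraic spectrum}

\subsection{A common radial equation}

Let $d\ge2$, and let $f(r)>0$ and $v(r)$ be real analytic on $(0,\infty)$, with $v'(r)\neq0$ everywhere. In dimensionless units, we consider
\begin{equation}
 H=\tfrac12 f\left(-\Delta+\rho\,\Delta\ln f+\sigma|\nabla\ln f|^2\right)f+Zv(r)
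 \label{H}
\end{equation}
where $\rho$, $\sigma$ are fixed real numbers and $Z$ is a real coupling constant. This covers the three equations of~\cite{qt}. Indeed
\[
 f^\delta\nabla f^{2-\delta-\lambda}\nabla f^\lambda
 =f\,[\nabla+(1-\delta)\nabla\ln f]\cdot[\nabla-(1-\lambda)\nabla\ln f]\,f
\]
so that the von Roos operator with exponents $\delta$, $\lambda$ has $\rho=1-\frac12(\delta+\lambda)$ and $\sigma=(1-\delta)(1-\lambda)$. The deformed momentum gives $\delta=\lambda=\frac12$. The Laplace--Beltrami operator, conjugated by $f^{d/2}$, gives $\delta=\lambda=\frac d2$. The choice $\rho=\sigma=0$ is the Zhu--Kroemer ordering~\cite{zhu}.

Set $t=\ln r$, $L=\ln f$, $\nu=l+\frac d2-1$ and $\Psi=f^{-1}r^{1-d/2}\varphi(t)Y_l$, with $Y_l$ a spherical harmonic. Then $H\Psi=e\Psi$ becomes
\begin{equation}
 -\varphi_{tt}+(\nu^2+q)\varphi=2(ex+Zy)\varphi
 \label{radial}
\end{equation}
in $L^2(x\,dt)$, where
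\[
 x=\frac{r^2}{f^2}\qquad y=-xv\qquad q=\rho\,[L_{tt}+(d-2)L_t]+\sigma L_t^2 .
\]
Whenever the radial operator is bounded below on $C_0^\infty$, we take its Friedrichs extension. Its eigenvalues below the essential spectrum, in increasing order, are the levels $e_{kl}(Z)$, $k=0,1,\ldots$. We make two assumptions, which ensure that there are levels to speak of.
\begin{itemize}
\item[(H1)] The radial operator is bounded below for at least one pair $(l,Z)$.
\item[(H2)] For every $\zeta$ in some open interval, the infimum of the classical effective potential $f^2/r^2+\zeta v$ is smaller than its lower limits at $r=0$ and $r=\infty$.
\end{itemize}

\subsection{The classification}

We call the spectrum {\sl algebraic} if there is a nonzero polynomial $\cal P$ such that all the levels satisfy
\begin{equation}
 {\cal P}\bigl(e_{kl}(Z),k,l,Z\bigr)=0.
 \label{alg}
\end{equation}
This includes every formula built from $k$, $l$, $Z$ by arithmetic operations and radicals.

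We say that $H$ is {\sl of hypergeometric type} if there is an analytic change of variable $z(r)$ such that
\begin{equation}
 t_z^2=\frac{W}{D^2}\qquad x=\frac XW\qquad y=\frac YW\qquad
 Q\equiv q\,t_z^2-\tfrac12\{t,z\}=\frac{P_*}{D^2}.
 \label{type}
\end{equation}
Here $\{t,z\}$ is the Schwarzian derivative, and $W,X,Y,P_*$ are real polynomials in $z$ of degree at most two, the first three being linearly independent. Either $D$ is $z(z+1)$ or $z$, and $z(r)$ maps $(0,\infty)$ onto itself, or $D$ is $1$ or $z^2+1$, and $z(r)$ maps $(0,\infty)$ onto $\mathbb R$. The form of (\ref{type}) is preserved by M\"obius transformations of $z$ if $W,X,Y,P_*$ are treated as binary quadratic forms and $D$ as a binary cubic.

\begin{theorem}
Under (H1) and (H2), the spectrum of $H$ is algebraic if and only if $H$ is of hypergeometric type.
\end{theorem}

The `if' part is classical. For $\psi=|t_z|^{-1/2}\varphi$, equation (\ref{radial}) reads
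\[
 \psi_{zz}=\frac{P}{D^2}\,\psi\qquad P=\nu^2W-2eX-2ZY+P_* .
\]
In the variable $\int dz/D$, the four cases are the Eckart, Morse, shifted oscillator and trigonometric Rosen--Morse equations. The $k$th eigenfunction of a Friedrichs extension has $k$ nodes and is a principal solution at both ends~\cite{niessen}. For these four equations, such a solution is $\sqrt D\exp(\int\chi\,dz/D)$ times a polynomial of degree $k$, where $\chi$ is a polynomial of degree at most one~\cite{cooper}. Substitution gives
\begin{equation}
 P+\tfrac14(D'^2-2DD'')=\chi^2+\left[(2k+1)\chi'+\tfrac12k(k+1)D''\right]D.
 \label{chi}
\end{equation}
Eliminating the two coefficients of $\chi$ leaves a nontrivial polynomial relation between $k$ and the three coefficients of $P$. The latter are independent affine functions of $\nu^2$, $e$, $Z$, so (\ref{alg}) follows.

In the remainder of this section, we assume (\ref{alg}) and prove (\ref{type}).

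\subsection{The quantization condition}

We use $\hbar=1/\nu$ as a small parameter and put $\eps=2e\hbar^2$, $\zeta=2Z\hbar^2$. Since $s=-v$ is a coordinate, $w=1/x$ is an analytic function of $s$, and (\ref{radial}) becomes
\begin{equation}
 \hbar^2\varphi_{tt}=(V_0+\hbar^2q)\varphi\qquad V_0=1-\eps x-\zeta y=x\,[w(s)-\zeta s-\eps].
 \label{semi}
\end{equation}

By (H2), $w$ is not linear, and $w-\zeta s$ attains its minimum $\eps_0(\zeta)$. This is a concave function of $\zeta$. Where it is differentiable, the minimizer $s_0$ is unique. Moreover $\zeta=w'(s_0)$, and $w''$ has only isolated zeros. We may therefore fix $\zeta_0$ for which the minimizer is unique and nondegenerate; let $t_0$ be the corresponding value of $t$.

The lower limits in (H2) are concave in $\zeta$, hence continuous or identically $+\infty$. Applying this on both sides of $\zeta_0$, we get $w-\zeta_0s-\eps_0\ge c(1+|s|)$ near both ends, for some $c>0$. Outside any neighbourhood of $t_0$, it follows that
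\begin{equation}
 V_0\ge c'(1+x+|y|)\qquad c'>0
 \label{margin}
\end{equation}
for $(\eps,\zeta)$ close enough to $(\eps_0,\zeta_0)$. On the other hand, (H1) gives
\[
 \int(|\varphi_t|^2+q|\varphi|^2)\,dt\ge-{\rm const}\int(1+x+|y|)|\varphi|^2dt .
\]
Hence, for small $\hbar$ and on functions supported away from $t_0$, the quadratic form exceeds $\eps_0$ by a fixed amount.

After a partition of unity, we are in the standard situation of one nondegenerate well~\cite{simon}, where the following is known. For each fixed $k$ and $\zeta$ near $\zeta_0$, the $k$th level exists for small $\hbar$ and has an asymptotic expansion $\eps_k(\zeta;\hbar)$ in powers of $\hbar$. For this series, (\ref{semi}) has a formal solution
\begin{equation}
 \varphi={\rm e}^{-\Phi(t)/\hbar}\sum_{n\ge0}\hbar^na_n(t)
 \label{formal}
\end{equation}
where $\Phi$ has a nondegenerate minimum at the bottom of the well, $\Phi$ and the $a_n$ are holomorphic in a fixed disc around it, and the only zero of $a_0$ there has order $k$.

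Away from turning points, an equation $\hbar^2\varphi''=V\varphi$ with $V=V_0+\hbar^2q$ has the WKB solutions
\[
 p^{-1/2}\exp\Bigl(\pm\hbar^{-1}\!\int p\,dt\Bigr)\qquad p=p_0+\hbar^2p_1+\hbar^4p_2+\cdots\qquad p_0=\sqrt{V_0}.
\]
The form $p\,dt$ is invariant under Liouville changes of variable. We shall also use the standard relations
\begin{equation}
 p_1\simeq\frac{q}{2p_0}+\frac{p_0'^2}{8p_0^3}\qquad
 \delta p\simeq\frac{\delta V}{2p}\qquad
 \hbar^2\Bigl(\frac1p\Bigr)'''=4V\Bigl(\frac1p\Bigr)'+\frac{2V'}p
 \label{wkb}
\end{equation}
where $\simeq$ means equality up to a total derivative and $\delta$ is a first variation. Define
\[
 N(\eps,\zeta;\hbar)=\sum_n\hbar^{2n}N_n(\eps,\zeta)=-\frac1{2\pi\ri}\oint p\,dt
\]
on a small circle around $t_0$ enclosing the two zeros of $V_0$, with $p_0$ close to $\Phi'$. The $N_n$ are holomorphic near $(\eps_0,\zeta_0)$. A formal solution of the Riccati equation is fixed by its leading term, so (\ref{formal}) satisfies $\varphi'/\varphi=-p/\hbar-p'/(2p)$ on the circle. Integrating, we obtain
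\begin{equation}
 N\bigl(\eps_k(\zeta;\hbar),\zeta;\hbar\bigr)=\hbar\left(k+\tfrac12\right).
 \label{dunham}
\end{equation}
With $du=\sqrt x\,dt$, we have
\begin{equation}
 T\equiv\frac{\partial N_0}{\partial\eps}=\frac1{4\pi\ri}\oint\frac{du}{\sqrt{w-\zeta s-\eps}}.
 \label{T}
\end{equation}
On the curve $\eps=\eps_0(\zeta)$, this gives $N_0=0$ and $T=|du/ds|/\sqrt{2w''}\ne0$. Thus $N=\eta$ has a solution $\eps={\cal E}(\eta,\zeta;\hbar)$, which is a formal power series in $\eta$ and $\hbar$.

Now rewrite (\ref{alg}) as ${\cal Q}(\eps,\zeta,\eta,\hbar)=0$, with $\eta=\hbar(k+\frac12)$ and $\cal Q$ a nonzero polynomial. By (\ref{dunham}), the series ${\cal Q}({\cal E},\zeta,\eta,\hbar)$ vanishes when $\eta=\hbar(k+\frac12)$, for every $k$. Each of its homogeneous parts in $(\eta,\hbar)$ then gives a polynomial in $k$ with infinitely many roots. The series is therefore zero, that is,
\[
 {\cal Q}(\eps,\zeta,N,\hbar)=0.
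\]
We conclude that {\sl the formal series $N$ is algebraic over $\mathbb C(\eps,\zeta,\hbar)$}. Taking the lowest order in $\hbar$ and proceeding by induction, we see that each $N_n$ is an algebraic function. By homogeneity, all this remains true if $V_0$ is replaced by $xF$, where $F=\gamma w-\zeta s-\eps$ and $\gamma$ is a third parameter.

\subsection{The classical period}

Since $N_0$ is algebraic and vanishes on $\eps=\eps_0(\zeta)$, the function $\eps_0$ is algebraic. So is its Legendre transform $w(s)$. The value of $T$ on the same curve shows that $du/ds$ is algebraic too. We next prove that {\sl the plane curve $(s,w(s))$ is a conic}.

Let $n\ge2$ be its degree and $\Gamma$ its compact Riemann surface. Let $S\subset\Gamma$ be a finite set containing the points at infinity, the points above singularities of the curve, and the zeros, poles and branch points of $du$. Then $du$ is single valued on a finite connected unramified covering $\tilde\Gamma$ of $\Gamma\setminus S$. Let $\cal U$ be the set of those $F$ that have $n$ simple zeros in $\Gamma\setminus S$.

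For $F\in\cal U$, consider a simple arc in $\tilde\Gamma$ that joins two zeros of $F$ and avoids the others. It lifts to a closed curve on the double covering defined by $\sqrt F$. We call the integral of $du/\sqrt F$ on this curve the period of the arc. By (\ref{T}), $4\pi\ri T$ is the period of a short arc. Its continuation along a loop in $\cal U$ is the period of the arc dragged along with the zeros.

Suppose that $n\ge3$. Moving $\zeta_0$ slightly, we may assume that the tangent at $s_0$ is generic. For a nearby $F\in\cal U$, two zeros $b_1,b_2$ then lie in a small disc around $s_0$, and the others $b_3,\ldots,b_n$ stay simple and outside $S$ as $b_1$ and $b_2$ merge.

Two distinct points determine $F$ up to a factor. The set of triples formed by $F\in\cal U$ and an ordered pair of its zeros is therefore irreducible, hence connected. Some loop in $\cal U$ thus carries $(b_1,b_2)$ to $(b_1,b_3)$. Consequently, one branch $T'$ of $4\pi\ri T$ is the period of an arc whose ends lie above $b_1$ and $b_3$.

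Let $T_i$ be the periods of the short arcs above $[b_1,b_2]$, one on each sheet of $\tilde\Gamma$. By the Picard--Lefschetz formula~\cite{vassiliev}, the small loop that exchanges $b_1$ and $b_2$ acts as
\[
 T'\to T'+\sum_in_iT_i\qquad T_i\to T_i
\]
where the $n_i$ are, up to sign, the intersection numbers of the closed lifts. An interior crossing of two arcs lifts to two crossings, and a common end to one. Hence exactly one of the $n_i$, say $n_1$, is odd.

An algebraic function has finitely many branches, so $\sum_in_iT_i=0$. When $b_1$ and $b_2$ merge at a point $s$, $T_i$ tends to $\pm2\pi\ri\,\theta_i(s)/\sqrt{\gamma w''(s)/2}$, where $\theta_i$ is the branch of $du/ds$ on the $i$th sheet. We get $\sum_i\pm n_i\theta_i=0$ identically in $s$.

Let $\Lambda$ be the additive group generated by the germs $\theta_i$. The last relation says that $\theta_1\in2\Lambda$. Analytic continuation permutes the $\theta_i$ transitively, so $\Lambda=2\Lambda$. This is impossible for a nonzero, finitely generated, torsion-free group. Hence $n=2$.

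A real parametrization of the conic gives $w=W/X$ and $s=Y/X$, with $W,X,Y$ a basis of the real polynomials in $z$ of degree at most two. In the variable $z$, equation (\ref{semi}) reads
\begin{equation}
 \hbar^2\psi_{zz}=(Ph^2+\hbar^2Q)\psi\qquad h=\frac{t_z}{\sqrt W}
 \label{zeq}
\end{equation}
where $P=\gamma W-\eps X-\zeta Y$ is now an arbitrary quadratic polynomial and $Q$ is defined in (\ref{type}). Both $h$ and $Q$ are algebraic functions of $z$, because $t_z$ is algebraic and $L=t+\frac12\ln w$.

We claim that {\sl $h$ and $Q$ are rational}. Let $\Theta$ be an algebraic function, and suppose that
\[
 J(z_1,z_2)=\int_{z_1}^{z_2}\frac{\Theta(z)\,dz}{\sqrt{(z-z_1)(z-z_2)}}
\]
is algebraic. Fix a generic $z_1$, and move $z_2$ along a smooth simple loop based at $z_1$ that avoids the singularities of $\Theta$. Let $\Theta^*$ be the continuation of $\Theta$ along the loop. As $z_2$ returns to $z_1$, the square root tends to $\pm(z-z_1)$ on the loop, and the two ends of the path give
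\[
 J=\pm[\Theta^*(z_1)-\Theta(z_1)]\ln|z_2-z_1|+O(1).
\]
An algebraic function cannot grow logarithmically, so $\Theta^*=\Theta$. Simple loops generate the fundamental group, and therefore $\Theta$ is rational.

Since $4\pi\ri T=\oint Xh\,dz/\sqrt P$, this proves that $h$ is rational. In $N_1$, the term $p_0'^2/(8p_0^3)$ of (\ref{wkb}) is then $\sqrt P$ times a rational function, and its integral is an algebraic sum of residues. Hence $\oint Q\,dz/(h\sqrt P)$ is algebraic, and $Q$ is rational as well.

\subsection{The quantum corrections}

After a real M\"obius transformation, we may suppose that $z=\infty$ is a generic point. Then $h\sim{\rm const}\,z^{-3}$ and $Q=O(z^{-4})$. At a finite point $a$, put $\tau=z-a$, and let $m\ge0$ be the order of the pole of $h$ (zero if there is none). From
\[
 qt_z^2=\rho\Bigl[L_{zz}-\frac{t_{zz}}{t_z}L_z+(d-2)t_zL_z\Bigr]+\sigma L_z^2\qquad L_z=t_z+\frac{w_z}{2w}
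\]
and $\{t,z\}=O(\tau^{-2})$, we obtain
\begin{equation}
 Q=O\bigl(\tau^{-2\max(m,1)}\bigr).
 \label{order}
\end{equation}

Let $\Sigma$ be the finite set of zeros and poles of $h$ and poles of $Q$. Pushing the contour outwards, we find
\[
 N=\sum_{a\in\Sigma}R_a\qquad R_a=\mathop{\rm Res}_{z=a}p\,dz.
\]
Each coefficient of $R_a$ in $\hbar$ is $\sqrt{P(a)}$ times a polynomial in $1/P(a)$ and the coefficients of $P$. The linear forms $P\mapsto P(a)$ are pairwise nonproportional. Continuing $P$ around the hyperplane $P(a)=0$ thus changes $N$ into $N-2R_a$, which is again algebraic. Hence {\sl each $R_a$ is algebraic}.

Write $P=A+B\tau+C\tau^2$. By homogeneity,
\begin{equation}
 R_a(A,B,C;\hbar)=\sqrt A\,R_a\bigl(1,B/A,C/A;\hbar/\sqrt A\bigr)
 \label{hom}
\end{equation}
and $R_a(1,B,C;\hbar)$ is an algebraic formal power series in $B$, $C$, $\hbar$. Such a series converges near the origin~\cite{artin}, and so does each of its subseries.

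We now show that {\sl every point of $\Sigma$ is a pole of $h$}. If $a\in\Sigma$ is not, then after rescaling $P$ we have, by (\ref{order}),
\[
 h=\tau^j[1+O(\tau)]\qquad Q=\frac g{\tau^2}+\frac{g_1}\tau+O(1)\qquad j\ge0.
\]
The substitution $(\tau,B,C,\hbar)\to(\kappa\tau,B/\kappa,C/\kappa^2,\kappa^{j+1}\hbar)$ turns (\ref{zeq}) into
\begin{equation}
 \hbar^2\psi''=\Bigl\{\tau^{2j}P\,[1+O(\kappa\tau)]+\hbar^2\Bigl[\frac g{\tau^2}+\frac{\kappa g_1}\tau+O(\kappa^2)\Bigr]\Bigr\}\psi .
 \label{scaled}
\end{equation}
Expanding $R_a/\hbar$ in powers of $\kappa$ merely sorts its monomials. The coefficient of each power of $\kappa$ is therefore convergent.

In particular, the residue $R$ of equation (\ref{scaled}) with $\kappa=0$ converges. It is proved in the appendix that it must then vanish. Its term of order $\hbar^2$ follows from (\ref{wkb}) with $p_0=\tau^j\sqrt P$. Using
\[
 P'P^{-3/2}=-2(P^{-1/2})'\qquad P'^2P^{-5/2}=\tfrac43\bigl[(P^{-1/2})''+CP^{-3/2}\bigr]
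\]
we get
\begin{equation}
 \Bigl(\frac g2-\frac{j(2j+5)}{24}\Bigr)\,[\tau^{j+1}]P^{-1/2}+\frac C{24}\,[\tau^{j-1}]P^{-3/2}=0
 \label{R1}
\end{equation}
for all $B$ and $C$, where $[\tau^i]$ denotes a Taylor coefficient. The choice $C=0$ shows that the constant in parentheses is zero. For $j\ge1$, the last term does not vanish identically. Hence $j=0$ and $g=0$.

Consider next the first order in $\kappa$. By the second relation in (\ref{wkb}), the residue is $\hbar^2g_1/[2p(0)]$, where $p$ belongs to $V=P$. For $P=1+B\tau$, the third relation in (\ref{wkb}) is a two-term recursion, whose solution is
\[
 \frac1{p(0)}=\sum_{n\ge0}\frac{\Gamma(3n+\frac12)}{\Gamma(\frac12)\,12^n\,n!}\,(\hbar B)^{2n}.
\]
This series diverges, so $g_1=0$. Thus $h(a)\ne0$ and $Q$ is regular at $a$, contrary to $a\in\Sigma$.

It follows that $h$ has no zeros, so $h=1/D$ with $D$ a real cubic. By (\ref{order}) and the behaviour at infinity, $QD^2$ is a polynomial of degree at most two. This proves (\ref{type}) near $t_0$.

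By analyticity, $(s(r),w(r))$ lies on the conic for all $r$. Hence $z(r)$ extends to an analytic map of $(0,\infty)$ into the real projective line, and (\ref{type}) persists. Since $v'\neq0$, this map is a diffeomorphism onto an open arc. On it $X$ and $W$ do not vanish, because $s$ is finite and $0<w<\infty$, and so neither does $D$. As $t\to\pm\infty$ at the ends of the arc, these are zeros of $D$.

A real binary cubic has three simple real roots, a simple and a double root, a triple root, or one real and two complex roots. These give the four normal forms of section~2.2, and theorem~1 is proved.

\section{All exactly solvable Coulomb problems}

\subsection{Masses and orderings}

\begin{theorem}
Let $v=-1/r$, and assume (H1) and (H2). The spectrum is algebraic if and only if
\begin{equation}
 M=\frac1{f^2}=\frac{\beta_0+\beta_1r}{r(\alpha_0+\alpha_1r)^2}\qquad
 \alpha_i,\beta_i\ge0\qquad\alpha_0\beta_1\ne\alpha_1\beta_0
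 \label{mass}
\end{equation}
and one of the following conditions holds:
\begin{itemize}
\item[(i)] $\beta_0\beta_1=0$;
\item[(ii)] $\rho=\sigma=0$;
\item[(iii)] $\sigma=-2\rho$ and $(d-3)\alpha_0\beta_1=(d-7)\alpha_1\beta_0$.
\end{itemize}
All these problems do satisfy (H1) and (H2).
\end{theorem}

To prove this, suppose first that (\ref{type}) holds. Then $r=X/Y$, so $t_z$ is rational. Hence $W=\ell^2$ for some linear form $\ell$, and $dr/r=\pm\ell\,dz/D$.

If $X$ and $Y$ are coprime, $r$ is a map of degree two with two ramification points. Suppose that one of them lies above a value $r_*\neq0,\infty$. Then $dr/r$, and therefore $\ell$, vanishes there. So $X-r_*Y$ is proportional to $W$, which is excluded by linear independence. We may thus take $z=\sqrt r$, and we find $w=(\alpha_0\sqrt s+\alpha_1)^2$ with $\alpha_0\alpha_1\ne0$. Since $w>0$ for all $s>0$, we have $\alpha_0\alpha_1>0$. But then $w$ is concave, in contradiction with (H2).

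Hence $X$ and $Y$ have a common root, and we may take $z=r$. This gives
\[
 Y=\beta_0+\beta_1r\qquad X=rY\qquad W=(\alpha_0+\alpha_1r)^2\qquad D=r(\alpha_0+\alpha_1r)
\]
which is the mass (\ref{mass}). The conditions on its constants express the positivity of $X$ and $W$ and the independence of $W,X,Y$.

Conversely, any mass (\ref{mass}) satisfies the first three relations in (\ref{type}). Since $Q=(q-\frac14)/r^2$, the last one says that $qW$ is a polynomial of degree at most two, that is,
\begin{equation}
 q=q_0-2q_1x-2q_2y
 \label{span}
\end{equation}
for some constants $q_i$. Now $q$ is a rational function of $r$, bounded at $0$ and $\infty$, with at most double poles at the roots of the two linear factors in (\ref{mass}). So (\ref{span}) holds if $\beta_0\beta_1=0$. Otherwise, it holds exactly when $q$ is regular at $r_*=-\beta_0/\beta_1$. With $\tau=\ln(r/r_*)$, we have
\[
 L_t=-\frac1{2\tau}+c_*+O(\tau)\qquad c_*=\frac14+\frac{\alpha_1r_*}{\alpha_0+\alpha_1r_*}
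\]
and therefore
\[
 q=\frac{2\rho+\sigma}{4\tau^2}-\frac{2\sigma c_*+(d-2)\rho}{2\tau}+O(1).
\]
The two polar terms vanish precisely in cases (ii) and (iii).

Finally, (\ref{span}) gives (H1) for $Z=-q_2$ and large $l$. Condition (H2) holds because $w=(\alpha_0s+\alpha_1)^2/(\beta_0s+\beta_1)$ is strictly convex. This completes the proof.

If $f\to1$ as $r\to0$, then (H2) is automatic. Indeed $f^2/r^2-\zeta/r$ tends to $+\infty$ at the origin, has a nonnegative lower limit at infinity, and takes negative values for large $\zeta$. Since a finite $M(0)$ forces $\beta_0=0$, we obtain the following converse to the result of~\cite{qt}.

\begin{corollary}
Let $v=-1/r$ and $f\to1$ as $r\to0$, and assume (H1). For any dimension and any ordering, the spectrum is algebraic if and only if $f=1+\alpha r$ with $\alpha\ge0$.
\end{corollary}

\subsection{Bound states}

By (\ref{span}), the ordering only shifts the parameters to $\nu_*^2=\nu^2+q_0$, $e_*=e+q_1$ and $Z_*=Z+q_2$. Put
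\[
 \mu_0=(\alpha_0^2\nu_*^2-2\beta_0Z_*)^{1/2}\qquad\mu_\infty=(\alpha_1^2\nu_*^2-2\beta_1e_*)^{1/2}.
\]
For a solution that is principal at both ends, the constant and quadratic terms of (\ref{chi}) give $\chi=\mu_0-[\mu_\infty+(k+\frac12)\alpha_1]r$. The linear term is then the equation for the levels,
\begin{equation}
 2(\beta_0e_*+\beta_1Z_*)=\alpha_0\alpha_1[2\nu_*^2+k(k+1)]+(2k+1)(\alpha_1\mu_0+\alpha_0\mu_\infty)+2\mu_0\mu_\infty .
 \label{levels}
\end{equation}
The case $\alpha_0=0$ is reduced to $\alpha_1=0$ by $r\to1/r$, which exchanges the indices $0$ and $1$, $e_*$ with $Z_*$, and $\mu_0$ with $\mu_\infty$.

As an example, take $\rho=\sigma=0$ and
\begin{equation}
 M=\frac{1+\beta/r}{(1+\alpha r)^2}\qquad\alpha>0\qquad\beta\ge0\qquad\alpha\beta\ne1 .
 \label{example}
\end{equation}
This interpolates between the mass of~\cite{qt} and the Taub--NUT mass $1+\beta/r$, here with the pure potential $-Z/r$. The radial operator is bounded below when $\nu^2\ge2\beta Z$, and its continuum starts at $\alpha^2\nu^2/2$. Define
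\[
 m_0=\sqrt{\nu^2-2\beta Z}\qquad n=k+\tfrac12+m_0
\]
\[
 G=\frac{2Z}\alpha-(2-\alpha\beta)\nu^2-k(k+1)-(2k+1)m_0 .
\]
With $\mu_\infty=\alpha m$, equation (\ref{levels}) becomes $\alpha\beta m^2+2nm=G$. It has a positive root if and only if $G>0$. The bound states are thus given by
\begin{gather}
 e_{kl}=\frac{\alpha^2}2(\nu^2-m^2)\qquad m=\frac G{n+\sqrt{n^2+\alpha\beta G}}\qquad G>0\\
 \varphi_{kl}\propto r^{m_0}(1+\alpha r)^{-m_0-m}\,P_k^{(2m_0,2m)}\Bigl(\frac{1-\alpha r}{1+\alpha r}\Bigr)
\end{gather}
in terms of Jacobi polynomials. For fixed $Z$, the condition $G>0$ shows that {\sl the number of bound states is finite if $\alpha\beta\le2$ and infinite if $\alpha\beta>2$}. Here we count the partial waves that are bounded below.

For $\beta=0$, every ordering is allowed, with
\[
 q_0=0\qquad q_1=-\tfrac12\alpha^2[\sigma+(d-2)\rho]\qquad q_2=-\tfrac12\alpha(d-1)\rho .
\]
If $d=3$ and $\rho=\frac12$, the condition $G>0$, with $Z_*$ in place of $Z$, reads $(k+l+1)^2+l(l+1)<2Z/\alpha-1$. This agrees with~\cite{qt}.

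\subsection{The oscillator and the constant mass}

The argument of section~3.1 only uses the fact that $t$ is a multiple of $\ln|X/Y|$. For $v=r^2$, it gives $w=(\alpha_0r^2+\alpha_1)^2/(\beta_0r^2+\beta_1)$, and $f(0)=1$ then forces $f=1+\alpha r^2$. So the deformed oscillator mentioned in~\cite{qt} is unique in the same sense as their Coulomb problem.

Theorem~1 also yields a spectral analogue of Bertrand's theorem.

\begin{corollary}
Let $f=1$, and assume (H2). The spectrum is algebraic if and only if $v=c_1/r+c_2/r^2+c_3$ or $v=c_1r^2+c_2/r^2+c_3$, with $c_1\neq0$.
\end{corollary}

Here $q=0$, so (H1) holds with $Z=0$. If (\ref{type}) is satisfied, then $r^2=X/W$ and $t_z$ is rational. Hence $W$ is a square, and we may take $W=1$. Then $X'/(2X)=\pm1/D$ shows that $X'$ divides $X$. After an affine change, $X$ is $z$ or $z^2$, so that $z=r^2$ or $z=r$. The relation $v=-Y/X$ gives the two potentials. Conversely, these satisfy (\ref{type}) with the same choices of $z$.

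In particular, H\'enon's isochrone~\cite{henon} has no algebraic quantum spectrum, although its classical radial action is algebraic. The higher-order corrections of section~2.5 are therefore essential.

\section{Conclusion}

For analytic central problems with a deformed momentum, a position-dependent mass or a conformally flat metric, we have proved that an algebraic formula for the levels exists only in the hypergeometric cases. The classical period forces the curve $(v,f^2/r^2)$ to be a conic, and the quantum corrections leave at most three singular points.

For the Coulomb potential, this gives the masses (\ref{mass}) together with the list of admissible orderings. The model of Quesne and Tkachuk is the only one that is regular at the origin. Its finite number of bound states survives in the family (\ref{example}) exactly for $\alpha\beta\le2$.

We have not treated functions $f$ and $v$ that are merely smooth, and our proof uses (\ref{alg}) for infinitely many $k$. We do not know whether an algebraic formula for the lowest level of each partial wave already leads to the same conclusion.

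\section*{Appendix. A convergent WKB residue vanishes}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Let $j\ge0$ be an integer and $g\in\mathbb C$. Let $R(A,B,C;\hbar)$ be the residue of $p\,d\tau$ at $\tau=0$ for
\begin{equation}
 \hbar^2\psi''=\Bigl(\tau^{2j}P+\frac{\hbar^2g}{\tau^2}\Bigr)\psi\qquad P=A+B\tau+C\tau^2 .
 \label{model}
\end{equation}
Note that $R=O(\hbar^2)$. We prove that if $R(1,B,C;\hbar)$ converges near the origin, then it vanishes identically. The idea is that $\exp(2\pi\ri R/\hbar)$ is then exactly a ratio of Wronskians, which is single valued in $A$, whereas $R$ is odd in $\sqrt A$.

Fix small $B$ and $C\neq0$. By (\ref{hom}), $R$ converges for $\frac12<|A|<2$ and small $\hbar$, and it changes sign when $A$ goes around the unit circle. Both (\ref{model}) and $R/\hbar$ are unchanged under $(P,\hbar)\to({\rm e}^{2\ri\vartheta}P,{\rm e}^{\ri\vartheta}\hbar)$. We use this freedom with a generic $\vartheta$, and then take $\hbar>0$ and $A$ close to $A_0={\rm e}^{2\ri\vartheta}$.

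Put $\xi=\int_0^\tau p_0\,d\tau$. There are $2j+2$ curves issuing from the origin on which $\xi$ is real. We number them counterclockwise, so that $\xi_i=(-1)^i\xi$ is positive on the $i$th one. Each curve either runs into a zero of $\tau P$ or tends to infinity~\cite{strebel}. The first alternative occurs for at most countably many $\vartheta$, which we exclude.

There is then $b>0$ such that $\tau$ is a holomorphic function of $\xi_i$, with $\tau P\ne0$, on the half-strip ${\rm Re}\,\xi_i>-b$, $|{\rm Im}\,\xi_i|<b$ slit along $(-b,0]$. In this variable, $U=p_0^{1/2}\psi$ satisfies
\[
 U''=[\hbar^{-2}+\Omega(\xi_i)]U\qquad\Omega=O(\xi_i^{-2})\quad\mbox{as }{\rm Re}\,\xi_i\to+\infty .
\]
This and the following estimates are uniform for $A$ near $A_0$.

Let $\psi_i$ be the solution for which $U{\rm e}^{\xi_i/\hbar}\to1$ at infinity. Dropping the index, we have the transformation-kernel representation~\cite{marchenko}
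\begin{equation}
 U={\rm e}^{-\xi/\hbar}\Bigl[1+\int_0^\infty{\rm e}^{-\omega/\hbar}K(\xi,\omega)\,d\omega\Bigr]
 \label{laplace}
\end{equation}
where
\[
 K(\xi,\omega)=\frac12\int_{\xi+\omega/2}^\infty\Omega(\xi')\,d\xi'
 +\frac12\int_0^\omega d\omega'\int_{\xi+(\omega-\omega')/2}^\infty\Omega(\xi')K(\xi',\omega')\,d\xi'
\]
and the $\xi'$ integrals are horizontal. Consider either of the convex half-strips ${\rm Re}\,\xi>-b$, $b/4<\pm{\rm Im}\,\xi<3b/4$. Let $c$ be the supremum of $\frac12\int|\Omega|$ over its horizontal half-lines. When $\xi$ and $\xi+\omega/2$ both lie in it, the $n$th iterate of the equation for $K$ is bounded by $c^{n+1}|\omega|^n/n!$. Hence $K$ is holomorphic there and $|K|\le c\,{\rm e}^{c|\omega|}$.

Let $\cal L$ be the set of functions of $\hbar$ of the form ${\rm const}+\int_0^\infty{\rm e}^{-\omega/\hbar}K(\omega)\,d\omega$, with $K$ holomorphic and exponentially bounded in a half-strip around $[0,\infty)$. It is closed under products, by the convolution theorem, and it contains the convergent power series. An element of $\cal L$ with zero asymptotic expansion vanishes, because its $K$ has zero Taylor series.

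We work on the universal covering of $\mathbb C\setminus\{0\}$ and set $\psi_{2j+2}(\tau)=\psi_0({\rm e}^{-2\pi\ri}\tau)$. Between the curves $i$ and $i+1$ lies a point where $\xi_i=\ri b/2$ and $\xi_{i+1}=-\ri b/2$. Evaluate the Wronskian $[\psi_i,\psi_{i+1}]$ there by means of (\ref{laplace}). The exponentials cancel, so $\hbar[\psi_i,\psi_{i+1}]$ belongs to $\cal L$ and has a nonzero constant term. Define
\[
 {\cal X}=\prod_{i=0}^j\frac{[\psi_{2i},\psi_{2i+1}]}{[\psi_{2i+1},\psi_{2i+2}]}.
\]

The asymptotic expansion of $\psi_i$ is a WKB solution $c_i(\hbar)\,p^{-1/2}\exp[-(-1)^i\hbar^{-1}\!\int p\,d\tau]$, where $p^{-1/2}$ and $\int p\,d\tau$ are fixed once and for all on the covering. Thus $[\psi_i,\psi_{i+1}]$ has the expansion $\pm2c_ic_{i+1}/\hbar$, while $c_{2j+2}=\pm c_0\exp(2\pi\ri R/\hbar)$. It follows that $\cal X$ has the expansion $\pm\exp(-2\pi\ri R/\hbar)$. This series converges, so it belongs to $\cal L$. After clearing denominators, we obtain the exact identity
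\begin{equation}
 {\cal X}=\pm\exp(-2\pi\ri R/\hbar)
 \label{exact}
\end{equation}
for all small $\hbar>0$ and all $A$ in a fixed neighbourhood of $A_0$.

Now fix such an $\hbar$. The quantity $\cal X$ does not depend on the normalization of $\psi_0,\ldots,\psi_{2j+1}$. Each of them is the recessive solution of (\ref{model}) in a sector at infinity, and these sectors depend only on $C$. For large $\tau$ in such a sector, $\sqrt P$ is holomorphic in $|A|<2$, and the Liouville--Green construction~\cite{olver} gives a recessive solution holomorphic in the same disc. So $\cal X$ extends to a single-valued meromorphic function of $A$ in $|A|<2$.

Continuing (\ref{exact}) around the unit circle changes $R$ into $-R$ and leaves $\cal X$ unchanged. Hence $\exp(4\pi\ri R/\hbar)=1$. Since $R/\hbar=O(\hbar)$, we get $R=0$ for all small $\hbar$. As $B$ and $C\neq0$ were arbitrary small numbers, $R$ vanishes identically.

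\end{document}
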